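\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[A short proof of the fractional turnpike estimate]{A short proof of the
turnpike property for Mean Field Games with fractional diffusion}
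\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the exponential turnpike theorem of
Ersland, Jakobsen and Porretta for monotone mean field games in $\rd$ with jump
noise and a confining drift. One comparison lemma, used with one explicit
modulus of continuity, gives the Lipschitz, decay and smoothing estimates. One
weighted integration of the Lasry--Lions inequality then gives the exponential
rate. The proof needs fewer hypotheses than the original one, and it controls
the gradient of the value function without a weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long time behaviour of Mean Field Games (MFGs), the
models introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines
\cite{HMC} for equilibria among many small agents. When the agents are subject to
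independent jump noises, the value function $u$ and the distribution $m$ of the
population solve
\begin{equation}\label{mfg}
\begin{cases}
-\partial_t u-\cL u+b(x)\cdot Du+H(x,Du)=F(x,m(t)) &\text{in }(0,T)\times\rd,\\
\partial_t m-\cL^*m-\dive\big(m\,(b(x)+D_pH(x,Du))\big)=0 &\text{in }(0,T)\times\rd,\\
m(0)=m_0,\qquad u(T)=u_T .
\end{cases}
\end{equation}
Here $b$ is a confining field, and
\begin{equation}\label{levy}
\cL\varphi(x)=\int_{\rd}\big\{\varphi(x+z)-\varphi(x)-D\varphi(x)\cdot z\,
\one_{|z|\le1}\big\}\,\nu(dz)
\end{equation}
is a possibly nonsymmetric L\'evy operator of order $\sigma\in(1,2)$. The
\emph{turnpike property} says that, away from $t=0$ and $t=T$, the pair $(u,m)$
stays close to the solution of the ergodic system
\begin{equation}\label{erg}
\begin{cases}
\lambda-\cL\bar u+b(x)\cdot D\bar u+H(x,D\bar u)=F(x,\bar m) &\text{in }\rd,\\
-\cL^*\bar m-\dive\big(\bar m\,(b(x)+D_pH(x,D\bar u))\big)=0 &\text{in }\rd,\\
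\int d\bar m=1,\qquad \bar u(0)=0 .
\end{cases}
\end{equation}

For Brownian noise on the torus and monotone $F$, exponential turnpike estimates
go back to \cite{CLLP1,CLLP2}, and were developed further in \cite{CaPo,CiPo}. In
the whole space they are known for small interactions \cite{CCDE} and under
displacement monotonicity \cite{CiMe}. For system \eqref{mfg} the result is due
to Ersland, Jakobsen and Porretta \cite{EJP}, and theirs is the only proof we know
of. They obtain a uniform H\"older bound and then a Lipschitz bound by a
reflection argument, prove a separate weighted smoothing estimate, and import the
weighted decay theorem of \cite{Po}. From these they derive pointwise and
time-integrated Duhamel estimates. They conclude by selecting good times, halving
the error on a smaller interval, and iterating.

Our goal is a simpler proof of this theorem. As in \cite{EJP} and the earlier
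works on monotone games, we estimate each equation and link the two by the
Lasry--Lions inequality. The savings come from three places.
\begin{enumerate}
\item[(i)] Adding two consecutive increments of a solution reduces the nonlocal
problem to a \emph{first order} differential inequality for its modulus of
continuity. This inequality has an explicit solution $\psi$. Multiples of $\psi$
give the Lipschitz bound, the exponential decay and the smoothing effect
(Section \ref{sec:hjb}).
\item[(ii)] We treat the coupled system in the seminorm defined by $\psi$ and in
its dual norm, where there are no spatial weights and no singular kernels. The
weighted total variation is recovered at the very end, by the smoothing effect
and a tail bound (Section \ref{sec:fp}).
\item[(iii)] We integrate the Lasry--Lions inequality once against an exponential
weight in time, and no iteration is needed (Section \ref{sec:turn}).
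\end{enumerate}
We use no result of \cite{EJP} or \cite{Po}, and no ergodic theorem, heat kernel
bound or regularity theorem. We take for granted only the basic calculus of
viscosity solutions \cite{BI} and It\^o's formula \cite{Ap}. Two manipulations
that are plain for smooth solutions are justified in Appendix \ref{app}.

Several of the ideas have earlier sources. Doubling variables with a concave
modulus is the method of Ishii and Lions \cite{IL}; see \cite{BCCI} for nonlocal
equations. The computation in (i) is a maximum principle version of the refined
basic coupling of Luo and Wang \cite{LW}, in which the distance between two
particles jumps from $r$ to $0$ or to $2r$. Contraction in a well chosen concave
distance comes from Eberle \cite{Eb}. It was applied to Brownian control problems
by Conforti \cite{Co}, and to games with small interactions in \cite{CCDE}. The
Lyapunov function and the duality approach to the Fokker--Planck equation are
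those of \cite{Po,EJP}. Slowly varying exponential weights are a known tool for
turnpike estimates in optimal control; see \cite{GSS}.

\subsection*{Notation}
We write $Q_T=(0,T)\times\rd$, $B_r=\{|z|<r\}$, $\jx=(1+|x|^2)^{1/2}$ and
$s\wedge t=\min(s,t)$. The set of probability measures on $\rd$ is $\cP$, and
$\cP_k$ consists of those with a finite moment of order $k$. For a signed measure
$\mu$ and a function $w$,
\[
\|\mu\|_{TV}=\int d|\mu|,\qquad \|\mu\|_{TV_k}=\int\jx^k\,d|\mu|,\qquad
[w]_{\jx^k}=\sup_{x,y}\frac{|w(x)-w(y)|}{\jx^k+\langle y\rangle^k}.
\]
The distance $d_0(m_1,m_2)$ is the supremum of $\int\xi\,d(m_1-m_2)$ over
$\|\xi\|_\infty,\|D\xi\|_\infty\le1$.

\section{Assumptions and main result}

We keep the labels of \cite{EJP} and list the hypotheses that we use.
\begin{itemize}
\item[($\nu$)] For some $\sigma\in(1,2)$ and $c_\nu>0$, the measure $\nu$ has a
density between $c_\nu^{-1}|z|^{-d-\sigma}$ and $c_\nu|z|^{-d-\sigma}$.
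\item[(B1)] $(b(x)-b(y))\cdot(x-y)\ge\alpha|x-y|^2-\beta|x-y|$ for some
$\alpha,\beta>0$.
\item[(B2)] $b$ is locally Lipschitz.
\item[(H1)] $|H(x,p)|\le C_H(1+|p|)$.
\item[(H2)] $|H(x,p)-H(x,p')|\le L_H|p-p'|$.
\item[(H4)] $H\in C^2$, and for each $K>0$ there are $\alpha_K,C_K>0$ with
$\alpha_KI_d\le H_{pp}(x,p)\le C_KI_d$ whenever $|p|\le K$.
\item[(F1)] $\int(F(x,m_1)-F(x,m_2))\,d(m_1-m_2)\ge0$ for $m_1,m_2\in\cP$.
\item[(F2)] $|F|\le C_F$ and $|F(x,m_1)-F(y,m_2)|\le C_F(|x-y|+d_0(m_1,m_2))$.
\end{itemize}

Viscosity solutions have the usual meaning \cite{BI}: the test function replaces
the solution in the derivatives and in the part $|z|\le\delta$ of \eqref{levy}.
We call a drift $\cB$ \emph{admissible} if it is continuous in $Q_T$ and
$|\cB-b|\le L_H$. A \emph{solution of the Fokker--Planck equation with drift
$\cB$} is a weakly continuous curve $m:[0,T]\to\cP_k$ such that
\begin{equation}\label{weak}
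\int\zeta(s)\,dm(s)=\int\zeta(t)\,dm(t)
+\int_s^t\!\!\int(-\partial_t\zeta-\cL\zeta+\cB\cdot D\zeta)\,dm(\tau)\,d\tau
\end{equation}
for all $\zeta\in C_c^\infty(\overline Q_T)$ and $0\le s\le t\le T$.

\begin{definition}\label{def}
A pair $(u,m)$ solves \eqref{mfg} if $u\in C_b(\overline Q_T)$ is a viscosity
solution of the first equation with $Du\in C(Q_T)$, $m$ solves the Fokker--Planck
equation with drift $b+D_pH(x,Du)$, and the initial and terminal conditions hold.
Solutions of \eqref{erg} are defined in the same way, with $\bar u\in C^1(\rd)$
globally Lipschitz (possibly unbounded) and $\bar m\in\cP_k$ constant in time.
\end{definition}

This includes the solutions considered in \cite{EJP}. There too $Du$ is
continuous, the Fokker--Planck equation being posed for continuous drifts, and
\eqref{weak} is required for a larger class of test functions. The theorem below
holds for any solutions, so existence and uniqueness, which are separate results
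of \cite{EJP}, play no part here.

\begin{thm}\label{main}
Assume \textup{($\nu$), (B1), (B2), (H1), (H2), (H4), (F1), (F2)}. Let
$k\in(0,\sigma)$, $m_0\in\cP_k$ and $u_T\in W^{1,\infty}(\rd)$. Let $(u,m)$ solve
\eqref{mfg} and let $(\lambda,\bar u,\bar m)$ solve \eqref{erg}. There are
$\omega,M>0$, independent of $T$, such that for all $t\in(0,T)$
\[
\|m(t)-\bar m\|_{TV_k}+[u(t)-\bar u]_{\jx^k}+\|Du(t)-D\bar u\|_{\infty}
\le M\big(e^{-\omega t}+e^{-\omega(T-t)}\big).
\]
\end{thm}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{EJP}, where the last norm is
the smaller $\|\jx^{-k}(Du(t)-D\bar u)\|_\infty$. That theorem also assumes a
Lipschitz condition (H3) on $H$ in $x$, a weighted Lipschitz condition (F3) on $F$
and $D_xF$ in $m$, and $\bar m\in\cP_{2k}$. The last condition is a real
restriction when $k\ge\sigma/2$: the invariant law of the $\sigma$-stable
Ornstein--Uhlenbeck process has no moment of order $\sigma$.
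\end{remark}

From now on the hypotheses of Theorem \ref{main} are in force. We fix $q$ with
$\max(1,k)<q<\sigma$ and put $V=\jx^q$. The Hessian of $V$ is bounded and
$|V(x+z)-V(x)|\le C(\jx^{q-1}|z|+|z|^q)$, so $|\cL V|+|DV|\le C\jx^{q-1}$. By
(B1), $b\cdot DV\ge q\alpha V-C\jx^{q-1}$. As $q>1$, there is $K_0>0$ such that
\begin{equation}\label{lyap}
-\cL V+b\cdot DV-L_H|DV|\ge\alpha V-K_0\qquad\text{in }\rd .
\end{equation}

\section{Lipschitz bounds, decay and smoothing for fractional HJB equations}
\label{sec:hjb}

In this section $w\in C(\overline Q_T)$ has at most linear growth in $x$ and
satisfies, in the viscosity sense, the two inequalities
\begin{equation}\label{ineq}
|-\partial_tw-\cL w+b\cdot Dw|\le L_H|Dw|+f(t)\qquad\text{in }Q_T,
\end{equation}
where $0\le f\in C([0,T])$. This covers the Hamilton--Jacobi--Bellman (HJB)
equations in \eqref{mfg} and \eqref{erg}, their difference, and the adjoint of the
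Fokker--Planck equation.

\subsection{A comparison lemma}
Let $c_0=2^{-d-\sigma-1}|B_1|/c_\nu$ and $\beta_0=\beta+2L_H$. For functions of
$r>0$ we define
\[
\cA\Psi=c_0\,r^{-\sigma}(\Psi-r\,\partial_r\Psi)+(\alpha r-\beta_0)\,\partial_r\Psi .
\]

\begin{lemma}\label{comp}
Let $\Psi(t,r)$ be continuous in $[0,T]\times[0,\infty)$, smooth for $r>0$,
concave and nondecreasing in $r$, with $\Psi(t,0)=0$. Suppose that
\begin{equation}\label{super}
-\partial_t\Psi+\cA\Psi\ge2f(t)\qquad\text{wherever $r>0$ and }
\Psi<2\|w\|_\infty\ (\le\infty).
\end{equation}
If the bound $w(t,x)-w(t,y)\le\Psi(t,|x-y|)$, $x,y\in\rd$, holds for $t=T$, then
it holds for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Put $U(t,x)=V(x)+K_0(T-t)+1/t$ and
\[
\Phi(t,x,y)=w(t,x)-w(t,y)-\zeta(t,x,y),\qquad
\zeta=\Psi(t,|x-y|)+\vep U(t,x)+\vep U(t,y).
\]
If the conclusion fails, then for small $\vep>0$ the function $\Phi$ has a
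positive maximum $S$. Every maximum point has $0<t<T$ and $x\ne y$. As usual, we
replace $w(t,y)$ by $w(s,y)+n(t-s)^2$, subtract the two viscosity inequalities,
and let $n\to\infty$. This gives a maximum point $(t,x,y)$ of $\Phi$ at which, for
all small $\delta$,
\begin{multline*}
-\partial_t\zeta-\int_{|z|>\delta}\big\{w(x+z)-w(x)-w(y+z)+w(y)
-(D_x\zeta+D_y\zeta)\cdot z\,\one_{|z|\le1}\big\}\,\nu(dz)\\
+b(x)\cdot D_x\zeta+b(y)\cdot D_y\zeta
\le L_H(|D_x\zeta|+|D_y\zeta|)+2f(t)+O(\delta^{2-\sigma}).
\end{multline*}
Here and below the argument $t$ is omitted. Set $h=x-y$, $r=|h|$ and
\[
J(z)=\Phi(x+z,y+z)-S\le0 .
\]
The integrand above is $J(z)$ plus $\vep$ times the integrands of $\cL V(x)$ and
$\cL V(y)$. Letting $\delta\to0$ and using (B1) and \eqref{lyap}, we find
\begin{equation}\label{atmax}
-\partial_t\Psi-\int J\,d\nu+(\alpha r-\beta_0)\,\partial_r\Psi
\le2f(t)-\frac{2\vep}{t^2}.
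\end{equation}

Since $y+z+h=x+z$, the value $w(x+z)$ cancels in the sum $J(z)+J(z+h)$. Hence
\begin{align*}
J(z)+J(z+h)&=\Phi(x+z+h,y+z)-2S-2\vep U(x+z)+\Psi(2r)-2\Psi(r)\\
&\le\Psi(2r)-2\Psi(r)\le r\,\partial_r\Psi(r)-\Psi(r),
\end{align*}
the last step by concavity. Both $B_r$ and $h+B_r$ lie in $B_{2r}$, where the
density of $\nu$ is at least $c_\nu^{-1}(2r)^{-d-\sigma}$. As $J\le0$,
\[
\int J\,d\nu\le\frac{(2r)^{-d-\sigma}}{2c_\nu}\int_{B_r}\big(J(z)+J(z+h)\big)\,dz
\le-c_0\,r^{-\sigma}(\Psi-r\,\partial_r\Psi).
\]
Thus \eqref{atmax} gives $-\partial_t\Psi+\cA\Psi<2f(t)$. This contradicts
\eqref{super}, because $S>0$ implies $\Psi(r)<w(x)-w(y)$.
\end{proof}

\subsection{An explicit modulus and the three estimates}
Let $\theta=(\sigma-1)/2$.

\begin{lemma}\label{modulus}
There are $\kappa\in(0,k\wedge1)$ and $\gamma>0$ such that
\[
\psi(r)=r\,\big(1+r^\theta/\kappa\big)^{-(1-\kappa)/\theta}
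\]
is increasing and concave, $\psi(1)(r\wedge1)\le\psi(r)\le r\wedge r^\kappa$, and
\begin{equation}\label{Apsi}
\cA\psi\ge\gamma\,(1+\psi+\psi^{-\theta})\qquad\text{for }r>0 .
\end{equation}
\end{lemma}

\begin{proof}
Both $\psi/r$ and $r\psi'/\psi=\kappa(1+r^\theta)/(\kappa+r^\theta)\in(\kappa,1)$
are positive and decreasing, hence so is their product $\psi'$. The lower bound on
$\psi$ follows, and the upper bound is clear from the formula. Since
$\sigma=1+2\theta$,
\[
\cA\psi=\psi'(r)\Big[\frac{c_0(1-\kappa)}{\kappa}\,\frac{r^{-\theta}}{1+r^\theta}
+\alpha r-\beta_0\Big].
\]
The bracket is at least $r^{-\theta}+\alpha r/2$ when
$r\ge r_0:=1+2(\beta_0+1)/\alpha$. We fix $\kappa$ so small that the same is true
for $r\le r_0$. Then $\cA\psi\ge\kappa\psi\,(r^{-1-\theta}+\alpha/2)$. This
implies \eqref{Apsi}, because $\psi$ is comparable to $r$ for $r\le1$ and
$\psi\ge\psi(1)$ for $r\ge1$.
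\end{proof}

For functions $\xi$ and for measures $\mu$ of zero mass we set
\[
[\xi]_\psi=\sup_{x\ne y}\frac{|\xi(x)-\xi(y)|}{\psi(|x-y|)},\qquad
\|\mu\|_*=\sup_{[\xi]_\psi\le1}\int\xi\,d\mu .
\]
The bounds on $\psi$ give, for $m_1,m_2\in\cP_k$,
\begin{equation}\label{norms}
\begin{gathered}
\max\big(\|D\xi\|_\infty,[\xi]_{\jx^k}\big)\le[\xi]_\psi\le C\|\xi\|_{W^{1,\infty}},\\
C^{-1}d_0(m_1,m_2)\le\|m_1-m_2\|_*\le\|m_1-m_2\|_{TV_k}.
\end{gathered}
\end{equation}
We also need the following solution of $a'=-\gamma a\,(1+(a/2)^{1+\theta})$:
\begin{equation}\label{a}
a(\tau)=2\big(e^{(1+\theta)\gamma\tau}-1\big)^{-\frac1{1+\theta}}
\le C\big(1+\tau^{-\frac1{1+\theta}}\big)e^{-\gamma\tau},\qquad\tau>0 .
\end{equation}

\begin{proposition}\label{hjb}
Let $w$ satisfy \eqref{ineq} and let $0\le t<T$.
\begin{enumerate}
\item[(a)] If $[w(T)]_\psi<\infty$, then
\[
[w(t)]_\psi\le e^{-\gamma(T-t)}[w(T)]_\psi
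+\frac2\gamma\sup_{t\le s\le T}e^{-\gamma(s-t)}f(s).
\]
\item[(b)] If moreover $f=0$ and $w$ is bounded, then
$[w(t)]_\psi\le a(T-t)\|w\|_\infty$.
\item[(c)] If $w$ and $f$ do not depend on time and $w$ is Lipschitz, then
$[w]_\psi<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we apply Lemma \ref{comp} and use \eqref{Apsi}.

(a) Let $A$ be the right-hand side, and take $\Psi(s,r)=Ae^{\gamma(s-t)}\psi(r)$
for $s\in[t,T]$. Then $-\partial_s\Psi+\cA\Psi\ge\gamma Ae^{\gamma(s-t)}\ge2f(s)$.

(b) We may assume $\|w\|_\infty=1$. Take $\Psi=a(T-t+\vep)\psi(r)$, with $\vep$ so
small that $a(\vep)\ge[w(T)]_\psi$. Then
\[
-\partial_t\Psi+\cA\Psi\ge\gamma a\psi\,\big(\psi^{-1-\theta}-(a/2)^{1+\theta}\big)\ge0
\qquad\text{wherever }a\psi<2 .
\]
Hence $[w(t)]_\psi\le a(T-t+\vep)\le a(T-t)$.

(c) Let $\ell=\|Dw\|_\infty$, $A=(2f+\beta_0\ell)/\gamma$ and
$\Psi=A\psi(r)+\ell e^{-\alpha(T-t)}r$. Then
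$-\partial_t\Psi+\cA\Psi\ge\gamma A-\beta_0\ell=2f$. Letting $T\to\infty$ we get
$[w]_\psi\le A$.
\end{proof}

\section{Stability and tail bounds for fractional Fokker--Planck equations}
\label{sec:fp}

In this section $m$ solves the Fokker--Planck equation with an admissible drift
$\cB$, and $\bar m$ is a stationary solution for an admissible drift
$\bar\cB(x)$. The first lemma says that subsolutions may be inserted in
\eqref{weak}. It is proved by approximation in Appendix \ref{app}.

\begin{lemma}\label{test}
Let $w\in C(\overline Q_T)$ be such that $\jx^{-k}w$ is bounded and
$Dw\in L^\infty_{\rm loc}(Q_T)$, and let $g\in C_b(Q_T)$. If
$-\partial_tw-\cL w+\cB\cdot Dw\le g$ in the viscosity sense, then
\[
\int w(s)\,dm(s)\le\int w(t)\,dm(t)+\int_s^t\!\!\int g\,dm(\tau)\,d\tau,
\qquad 0\le s\le t\le T .
\]
\end{lemma}

\begin{proposition}\label{fp}
Let $\mu=m-\bar m$ and $\Delta(s)=\int|\cB(s,\cdot)-\bar\cB|\,dm(s)$. For
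$0<t\le T$,
\begin{align}
\|\mu(t)\|_*&\le e^{-\gamma t}\|\mu(0)\|_*+\int_0^te^{-\gamma(t-s)}\Delta(s)\,ds,
\label{fp1}\\
\|\mu(t)\|_{TV}&\le a(t)\|\mu(0)\|_*+\int_0^ta(t-s)\Delta(s)\,ds. \label{fp2}
\end{align}
\end{proposition}

\begin{proof}
Approximating $\bar\cB-b$ with a partition of unity, we find a locally Lipschitz
admissible drift $\cB_\vep(x)$ with $|\cB_\vep-\bar\cB|\le\vep$. Let $Z$ be the
L\'evy process generated by $\cL$, and let $X^x=Y+Z$, where
$Y'=-\cB_\vep(Y+Z)$ and $Y_0=x$. By (B1),
$Y\cdot Y'\le(\beta+L_H+|b(Z)|)|Y|$, so $Y$ exists for all times and depends
continuously on $x$. For a bounded Lipschitz function $\xi$, put
$\phi(s,x)=\mathbb E\,\xi(X^x_{t-s})$. Then $\phi$ is continuous and
$\|\phi\|_\infty\le\|\xi\|_\infty$. By the Markov property and It\^o's formula, it
is a viscosity solution of
\[
-\partial_s\phi-\cL\phi+\cB_\vep\cdot D\phi=0\quad\text{in }Q_t,\qquad\phi(t)=\xi .
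\]
In particular it satisfies \eqref{ineq} with $f=0$, and Proposition \ref{hjb} gives
\[
\|D\phi(s)\|_\infty\le[\phi(s)]_\psi\le\ell(t-s),\qquad
\ell(\tau):=\min\big(e^{-\gamma\tau}[\xi]_\psi,\;a(\tau)\|\xi\|_\infty\big).
\]
We apply Lemma \ref{test} to $-\phi$ and $m$ with $g=\ell(t-s)|\cB-\cB_\vep|$, and
to $\phi$ and $\bar m$ with $g=\vep\ell(t-s)$. Adding the results and letting
$\vep\to0$, we obtain
\[
\int\xi\,d\mu(t)\le\ell(t)\|\mu(0)\|_*+\int_0^t\ell(t-s)\Delta(s)\,ds .
\]
Both $\|\cdot\|_*$ (by truncation) and $\|\cdot\|_{TV}$ can be computed with
bounded Lipschitz test functions, so \eqref{fp1} and \eqref{fp2} follow.
\end{proof}

\begin{lemma}\label{tail}
For $R\ge1$ and $0\le t\le T$,
\[
\int_{\jx\ge R}\jx^k\,d(m(t)+\bar m)
\le e^{-\alpha kt/q}\|m(0)\|_{TV_k}+\frac{2K_0}{\alpha}R^{k-q}.
\]
\end{lemma}

\begin{proof}
By \eqref{lyap}, the function
$W(s,x)=e^{-\alpha(t-s)}V(x)+(1-e^{-\alpha(t-s)})K_0/\alpha$ satisfies
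$-\partial_sW-\cL W+\cB\cdot DW\ge0$ in $Q_t$. Let
$\chi(y)=y^{k/q}\wedge(R^{k-q}y)$. Being concave and increasing, $\chi$ is a
minimum of increasing affine functions, so $\chi(W)$ is a viscosity supersolution
as well. Lemma \ref{test} for $-\chi(W)$ and the subadditivity of $\chi$ give
\[
\int\chi(V)\,dm(t)\le\int\chi\Big(e^{-\alpha t}V+\frac{K_0}\alpha\Big)\,dm(0)
\le e^{-\alpha kt/q}\|m(0)\|_{TV_k}+\frac{K_0}\alpha R^{k-q}.
\]
The same holds for $\bar m$, where we may let $t\to\infty$. Finally,
$\chi(V)=\jx^k$ when $\jx\ge R$.
\end{proof}

\section{The exponential turnpike estimate}\label{sec:turn}

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
v=u-\bar u-\lambda(T-t),\qquad\mu=m-\bar m,\qquad
E(t)=\int|Dv(t)|^2\,dm(t),\qquad\rho(t)=t\wedge(T-t).
\]
The drifts $\cB=b+D_pH(x,Du)$ and $\bar\cB=b+D_pH(x,D\bar u)$ are admissible by
(H2). The constants $C$ below do not depend on $T$, nor on the number $\eta$ of
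Step 3.

\smallskip
\emph{Step 1 (The two equations).}
Since $|H(x,p)|\le C_H+L_H|p|$, both $u$ and $\bar u$ satisfy \eqref{ineq} with
$f=C_H+C_F+|\lambda|$. By Proposition \ref{hjb} (a) and (c),
$[u(t)]_\psi+[\bar u]_\psi\le K$ for some $K$ independent of $T$. Thus
$|Du|+|D\bar u|\le K$, and by (H4)
\begin{equation}\label{DE}
\Delta(t)^2\le CE(t),\qquad E(t)\le[v(t)]_\psi^2\le K^2 .
\end{equation}
Subtracting the two HJB equations (see Remark \ref{subtract}), we get in the
viscosity sense
\begin{equation}\label{v}
-\partial_tv-\cL v+b\cdot Dv+H(x,Du)-H(x,D\bar u)=\widehat F:=F(x,m(t))-F(x,\bar m).
\end{equation}
So $v$ satisfies \eqref{ineq} with $f(t)=C_Fd_0(m(t),\bar m)\le C\|\mu(t)\|_*$.
Define
\[
G(t)=e^{-\gamma\rho(t)}+\int_0^Te^{-\gamma|t-s|}E(s)\,ds,
\]
and note that $G\le C$ and $G(s)\le e^{\gamma|s-t|}G(t)$. By \eqref{fp1},
\eqref{DE} and the Cauchy--Schwarz inequality, $\|\mu(t)\|_*^2\le CG(t)$. Hence
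$e^{-\gamma(s-t)}f(s)\le CG(t)^{1/2}$ for $s\ge t$, and Proposition \ref{hjb} (a)
yields
\begin{equation}\label{byG}
\|\mu(t)\|_*^2+[v(t)]_\psi^2\le CG(t),\qquad 0\le t\le T .
\end{equation}

\smallskip
\emph{Step 2 (The Lasry--Lions inequality).}
By \eqref{v} and (H4),
\[
-\partial_tv-\cL v+\cB\cdot Dv\ge\widehat F+\frac{\alpha_K}2|Dv|^2,\qquad
-\partial_tv-\cL v+\bar\cB\cdot Dv\le\widehat F .
\]
Since $[v]_\psi\le K$, the function $\jx^{-k}v$ is bounded. By Lemma \ref{test} we
may integrate the first inequality against $m$ and the second against $\bar m$.
We subtract, and use $\int\widehat F\,d\mu\ge0$ from (F1) together with
\eqref{byG}. For $0\le s\le T/2$ this gives
\begin{equation}\label{LLineq}
\frac{\alpha_K}2\int_s^{T-s}E\,dt\le\int v(s)\,d\mu(s)-\int v(T-s)\,d\mu(T-s)
\le C\big(G(s)+G(T-s)\big).
\end{equation}

\smallskip
\emph{Step 3 (The exponential rate).}
Let $0<\eta\le\gamma/2$ and $I=\int_0^Te^{\eta\rho}E\,dt<\infty$. Since
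$\rho(t)\le\rho(s)+|t-s|$, the definition of $G$ gives
\begin{equation}\label{GI}
e^{\eta\rho(t)}G(t)\le1+I,\qquad\int_0^Te^{\eta\rho}G\,dt\le\frac4\gamma(1+I).
\end{equation}
Write $e^{\eta\rho(t)}=1+\eta\int_0^{\rho(t)}e^{\eta s}ds$. By Fubini's theorem,
\eqref{LLineq} and \eqref{GI},
\[
I=\int_0^TE\,dt+\eta\int_0^{T/2}e^{\eta s}\int_s^{T-s}E\,dt\,ds
\le C+C\eta\int_0^Te^{\eta\rho}G\,dt\le C+C\eta\,(1+I).
\]
We fix $\eta$ with $C\eta\le1/2$. Then $I\le C$, and \eqref{byG} and \eqref{GI}
give
\begin{equation}\label{vdecay}
[v(t)]_\psi\le Ce^{-\eta\rho(t)/2}.
\end{equation}
By \eqref{norms}, this bounds both $[u(t)-\bar u]_{\jx^k}$ and
$\|Du(t)-D\bar u\|_\infty$.

\smallskip
\emph{Step 4 (The weighted total variation).}
By \eqref{DE} and \eqref{vdecay},
$\Delta(s)\le Ce^{-\eta\rho(t)/2}e^{\eta(t-s)/2}$ for $s\le t$. By \eqref{a},
$a(\tau)e^{\eta\tau/2}$ is integrable on $(0,\infty)$ and bounded on $[1,\infty)$.
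Hence \eqref{fp2} gives $\|\mu(t)\|_{TV}\le Ce^{-\eta\rho(t)/2}$ for $t\ge1$. The
same bound is trivial for $t\le1$. By Lemma \ref{tail},
\[
\|\mu(t)\|_{TV_k}\le C\big(R^ke^{-\eta\rho(t)/2}+e^{-\alpha kt/q}+R^{k-q}\big)
\qquad\text{for all }R\ge1 .
\]
We choose $R^q=e^{\eta\rho(t)/2}$. Since
$e^{-\omega\rho(t)}\le e^{-\omega t}+e^{-\omega(T-t)}$, the theorem follows with
$\omega=\min\big(\alpha k/q,\,(1-k/q)\eta/2\big)$.
\end{proof}

\appendix
\section{Smooth approximation of viscosity subsolutions}\label{app}

Here we justify \eqref{v} and Lemma \ref{test} by the classical sup-convolution.
The arguments are qualitative, and constants may depend on $T$.

\begin{lemma}\label{smooth}
Let $\cB$ and $g$ be continuous in $Q_T$, and let $0\le j<\sigma$. Let
$w\in C(\overline Q_T)$ satisfy $|w|\le C\jx^j$, $Dw\in L^\infty_{\rm loc}(Q_T)$,
and $-\partial_tw-\cL w+\cB\cdot Dw\le g$ in the viscosity sense. Then there are
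smooth functions $w_n$, with $|w_n|\le C\jx^j$, such that locally uniformly in
$Q_T$
\begin{equation}\label{approx}
w_n\to w,\qquad-\partial_tw_n-\cL w_n+\cB\cdot Dw_n\le g+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let
$w^n(t,x)=\max_{(s,y)\in\overline Q_T}\{w(s,y)-n|t-s|^2-n|x-y|^2\}$.
Since $j<2$, we have $|w^n|\le C\jx^j$. Moreover $w^n\to w$ and the maximizers
$(s,y)$ tend to $(t,x)$, locally uniformly. The function $w^n$ is semiconvex,
hence differentiable almost everywhere. At a point of differentiability its
gradient is $2n(s-t,y-x)$, which is also the gradient of a paraboloid touching $w$
from above at $(s,y)$. In particular $Dw^n$ is locally bounded, uniformly for
large $n$. Also,
\[
w^n(t,x+z)-w^n(t,x)\ge w(s,y+z)-w(s,y)\qquad\text{for all }z .
\]
The viscosity inequality at $(s,y)$, with $\delta\to0$, therefore shows that $w^n$
satisfies the inequality in \eqref{approx} almost everywhere. The integrand of
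$\cL w^n$ is at least $-n|z|^2$ for $|z|\le1$. So $\cL w^n$ is well defined in
$(-\infty,\infty]$, and $\cL$ commutes with mollification of $w^n$ by Tonelli's
theorem. Let $w_n$ be the mollification of $w^n$ in $(t,x)$ at scale $1/n$. The new
errors are $o(1)$, because $\cB$ and $g$ are continuous and $Dw^n$ is locally
bounded.
\end{proof}

\begin{remark}\label{subtract}
Since $Du$ and $D\bar u$ are continuous, each of the functions $u$ and
$-\bar u-\lambda(T-t)$ solves an equation $-\partial_tw-\cL w=g$ with $g$
continuous. We apply Lemma \ref{smooth} with $\cB=0$ to both and add the smooth
inequalities. By stability of viscosity subsolutions, $v$ is a subsolution of
\eqref{v}. Changing signs shows that it is also a supersolution.
\end{remark}

\begin{proof}[Proof of Lemma \ref{test}]
Take $w_n$ from Lemma \ref{smooth} with $j=k$. Let $\chi_N$ be smooth and convex,
equal to the identity on $[-N,\infty)$ and constant on $(-\infty,-N-1]$. Since
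$k<q$, the function $\zeta=\chi_N(w_n-\vep V)$ is constant outside a ball
independent of $n$. As $m$ has constant mass, $\zeta$ can be used in \eqref{weak}.
Convexity gives $\cL\chi_N(\varphi)\ge\chi_N'(\varphi)\cL\varphi$, so by
\eqref{approx} and \eqref{lyap}
\[
-\partial_t\zeta-\cL\zeta+\cB\cdot D\zeta
\le\chi_N'(w_n-\vep V)\,\big(g+\vep K_0+o(1)\big).
\]
We insert this in \eqref{weak} for $0<s<t<T$ and let $n\to\infty$:
\[
\int\chi_N(w(s)-\vep V)\,dm(s)\le\int\chi_N(w(t)-\vep V)\,dm(t)
+\int_s^t\!\!\int\chi_N'(w-\vep V)(g+\vep K_0)\,dm\,d\tau .
\]
By weak continuity of $m$, this extends to $s=0$ and $t=T$. We conclude by
dominated convergence, letting $\vep\to0$ and then $N\to\infty$.
\end{proof}

\end{document}
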